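\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper,hmarginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pf}{\operatorname{Pf}}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}

\title[Smallest gaps of real Gaussian matrices]{Smallest gaps of real Gaussian matrices via the Schwarz lemma}
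\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lopatto and Meeker that the smallest gaps between complex bulk eigenvalues of a real Gaussian matrix have a Poisson limit. The argument extends to every open subset of the upper half-plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
The eigenvalues of a random matrix repel each other, and the smallest distance between two of them reflects the strength of this repulsion. Vinson found its limiting law for the circular and Gaussian unitary ensembles \cite{vinson}. Soshnikov obtained Poisson limits for the small gaps of translation-invariant determinantal processes \cite{soshnikov}, and Ben Arous and Bourgade used his method to describe the $k$ smallest gaps of the two unitary ensembles jointly \cite{bab}. Among models that are not determinantal, Feng and Wei treated the circular $\beta$-ensembles with integer $\beta$ \cite{fw}, Feng, Tian, and Wei the Gaussian orthogonal ensemble \cite{ftw}, and Feng, Li, and Yao the Gaussian symplectic ensemble \cite{fly}.

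In the plane, Shi and Jiang showed that the smallest gaps of the complex Ginibre ensemble have order $n^{-3/4}$ and are asymptotically Poisson \cite{sj}. Charlier extended this to random normal matrices \cite{charlier}, and Feng and Yao proved an analogue for zeros of Gaussian analytic functions \cite{fy}. The real Ginibre ensemble, whose correlation functions are Pfaffians, was treated by Lopatto and Meeker \cite{lm}. We know of no other proof of their theorem, and the purpose of this paper is to give a simpler one.

\subsection{Main Result}
Let $G_n$ be the real Ginibre matrix (GinOE), an $n\times n$ matrix with independent standard real Gaussian entries. The eigenvalues $\lambda_1,\dots,\lambda_n$ of $W_n=n^{-1/2}G_n$ are almost surely distinct. We write $\D$ for the open unit disk, $\HH$ for the open upper half-plane, $\R^+$ for $[0,\infty)$, and $|S|$ for the area of $S\subset\C$. The following definitions are those of \cite{lm}.

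\begin{definition}
A non-empty connected open set $\Omega\subset\C$ is an \emph{admissible domain} if its closure lies in $\D\cap\HH$.
\end{definition}

\begin{definition}
Let $\prec$ order $\C$ by imaginary part, with ties broken by real part, and let $\Omega\subset\HH$ be open. For $\lambda_i\in\Omega$, let $\lambda_{i^*}$ be a nearest point to $\lambda_i$ among the eigenvalues $\lambda_j\in\Omega$ with $\lambda_i\prec\lambda_j$. The gap process is
\[
\chi^{(n)}_\Omega=\sum_{i\,:\,\lambda_i\in\Omega}\delta_{n^{3/4}|\lambda_{i^*}-\lambda_i|},
\]
where a term is omitted if there is no such $\lambda_j$.
\end{definition}

We also use the process of all pairwise distances,
\[
\Pi^{(n)}_\Omega=\sum_{i<j\,:\,\lambda_i,\lambda_j\in\Omega}\delta_{n^{3/4}|\lambda_i-\lambda_j|}.
\]
For $\chi^{(n)}_\Omega$, the next statement is the main theorem of \cite{lm}.

\begin{theorem}\label{t:main}
For every admissible domain $\Omega$, both $\chi^{(n)}_\Omega$ and $\Pi^{(n)}_\Omega$ converge weakly, as $n\to\infty$, to the Poisson point process on $\R^+$ with intensity measure
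\begin{equation}\label{e:intensity}
\mu(A)=\frac{|\Omega|}{\pi}\int_A r^3\,dr.
\end{equation}
\end{theorem}

Let $t^{(n)}_\ell$ be the $\ell$-th smallest distance between two eigenvalues in $\Omega$, and put\footnote{The constant is printed as $(\pi/(4|\Omega|))^{1/4}$ in \cite{lm}. The one used here is forced by \eqref{e:intensity}.}
\[
\omega^{(n)}_\ell=\left(\frac{|\Omega|}{4\pi}\right)^{1/4}n^{3/4}\,t^{(n)}_\ell .
\]

\begin{corollary}\label{c:main}
If $\Omega$ is admissible and $0<a_1<b_1<\dots<a_k<b_k$, then
\[
\lim_{n\to\infty}\P\big(a_\ell<\omega^{(n)}_\ell<b_\ell\text{ for }1\le\ell\le k\big)
=\big(e^{-a_k^4}-e^{-b_k^4}\big)\prod_{\ell=1}^{k-1}(b_\ell^4-a_\ell^4).
\]
\end{corollary}

Lopatto and Meeker anticipate an extension to regions that cross the unit circle but stay away from the real axis. With one further estimate, our proof gives this and also lets the region reach the axis.

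\begin{theorem}\label{t:ext}
The conclusion of Theorem~\ref{t:main} holds for every open set $\Omega\subset\HH$, with $|\Omega\cap\D|$ in place of $|\Omega|$ in \eqref{e:intensity}.
\end{theorem}

For example, when $\Omega=\HH$ we get $\P(n^{3/4}t^{(n)}_1>r)\to e^{-r^4/8}$. We do not consider gaps that involve a real eigenvalue, or the gap between an eigenvalue and its conjugate.

\subsection{Proof Ideas}
To study $k$ small gaps, one needs the $2k$-point correlation function of $G_n$ at $k$ pairs of points whose separations $u_1,\dots,u_k$ have order $n^{-1/4}$. There it has order $n^{-k/2}$, although it is a sum of terms of order one. The difficulty is to control this cancellation. The proof in \cite{lm} replaces the Pfaffian by a determinant with exponentially small error, and expands the correlation functions of Soshnikov's thinned process by inclusion--exclusion. It bounds the resulting series with the Hadamard--Fischer inequality, which requires a separate analysis of the set where the approximating matrix is not positive definite.

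Our starting point is that the cancellation is exact for every $n$, so it can be divided out before any approximation is made. After a normalization, the Pfaffian is an entire function of $u_j$ and $\bar u_j$, regarded as independent variables. It vanishes when any one of them is zero, because two rows then coincide. By the Schwarz lemma, a bound $C$ on the unit polydisk improves to $C\prod_j|u_j|^2$, and an error $o(1)$ improves to $o(1)\prod_j|u_j|^2$. We therefore need only the boundedness and the leading-order limit of the kernel, with no rate and no positivity. The upper bound also shows that close pairs rarely overlap, so we can count them directly, without thinning or inclusion--exclusion.

Several ingredients have precedents. Counting all close pairs is classical for independent points \cite{sb}, and was used for log-gases in \cite{fw,ftw}. Lemma~\ref{l:graph} is a subgraph count of the kind used for random geometric graphs \cite[Chapter 3]{penrose}. Feng, Li, and Yao \cite{fly} also work directly with a Pfaffian whose main term comes from diagonal $4\times4$ blocks; they control the other terms by matrix transformations, derivative estimates, and combinatorial arguments. Nazarov and Sodin use analyticity to extract the repulsion factor for zeros of Gaussian analytic functions \cite{ns}. Holomorphic normalizations of the kernel are standard for random normal matrices \cite{akm}. The bulk limit of the GinOE kernel is due to Borodin and Sinclair \cite{bs}, and we reprove the form that we need.

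\subsection{Outline}
Section~\ref{s:prelim} records the results that we quote, namely the Pfaffian formula and two standard criteria for Poisson convergence. Section~\ref{s:main} derives Theorem~\ref{t:main} and Corollary~\ref{c:main} from two lemmas, which are proved in Section~\ref{s:lemmas}. Section~\ref{s:ext} proves Theorem~\ref{t:ext} and is not needed for the main result.

\section{Preliminary Results}\label{s:prelim}

\subsection{Correlation Functions for the GinOE}
Let $\sigma_i=\sqrt n\,\lambda_i$ be the eigenvalues of $G_n$. Their $m$-point correlation function $\rho_m$ on $\HH^m$ is the symmetric function such that
\[
\E\Big[\sum f(\sigma_{i_1},\dots,\sigma_{i_m})\Big]=\int_{\HH^m}f\rho_m
\]
for all Borel $f\ge0$, where the sum is over ordered $m$-tuples of distinct eigenvalues in $\HH$. For $n\ge2$, set
\[
E_n(s)=\sum_{j=0}^{n-2}\frac{s^j}{j!},\qquad
\kappa_n(\zeta,\eta)=\iu(\eta-\zeta)E_n(\zeta\eta),\qquad
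h(z)=\frac{e^{2(\Im z)^2}}{\sqrt{2\pi}}\erfc\big(\sqrt2\,|\Im z|\big),
\]
where $\erfc(t)=2\pi^{-1/2}\int_t^\infty e^{-s^2}\,ds$. The following formula comes from \cite{fn} and \cite[Theorem 8]{bs} for even $n$, and from \cite{sw,fm,sinclair} for odd $n$.

\begin{proposition}\label{p:pf}
For $z_1,\dots,z_m\in\HH$ and $(\zeta_1,\dots,\zeta_{2m})=(z_1,\bar z_1,\dots,z_m,\bar z_m)$, we have
\begin{equation}\label{e:pf}
\rho_m(z_1,\dots,z_m)=\pf\big(\kappa_n(\zeta_a,\zeta_b)\big)_{a,b=1}^{2m}\;\prod_{j=1}^m h(z_j)e^{-|z_j|^2}.
\end{equation}
\end{proposition}

This is usually written with $2\times2$ blocks and with the weights inside the Pfaffian.\footnote{The version quoted in \cite{lm} truncates the exponential series at $n-1$ instead of $n-2$. Our argument is insensitive to the difference.} The two forms agree by the identity
\begin{equation}\label{e:scale}
\pf(d_ad_bM_{ab})_{a,b}=\pf(M)\prod_a d_a .
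\end{equation}
We will also use that the Pfaffian is a polynomial in the entries, vanishes if two rows are equal, is multiplicative over diagonal blocks, and equals $M_{12}M_{34}-M_{13}M_{24}+M_{14}M_{23}$ for a $4\times4$ matrix.

The function $h$ is positive and continuous, and depends only on $|\Im z|$. Since $\erfc(t)\sim e^{-t^2}/(\sqrt\pi\,t)$ as $t\to\infty$, we have
\begin{equation}\label{e:h}
C^{-1}\le(1+|\Im z|)\,h(z)\le C,\qquad \lim_{|\Im z|\to\infty}2\pi|\Im z|\,h(z)=1 .
\end{equation}

\subsection{Poisson Convergence}
We write $(N)_k=N(N-1)\cdots(N-k+1)$. The first part of the next proposition is the method of moments \cite[Section 30]{billingsley}. For the second, see \cite[Theorem 4.15]{kallenberg} or \cite[Proposition 2.1]{bab}.

\begin{proposition}\label{p:poisson}
\leavevmode
\begin{enumerate}
\item If $N_n$ are non-negative integer random variables and $\E[(N_n)_k]\to\nu^k$ for every $k\ge1$, then $N_n$ converges in law to a Poisson variable with mean $\nu$.
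\item Let $\chi$ be a Poisson process on $\R^+$ with a locally finite, atomless intensity. If point processes $\chi_n$ satisfy $\chi_n(A)\to\chi(A)$ in law for every bounded Borel set $A$, then $\chi_n$ converges weakly to $\chi$.
\end{enumerate}
\end{proposition}

\section{Proof of Main Result}\label{s:main}

Fix an admissible domain $\Omega$ and a number $R>0$, and take $n\ge\max(2,R^4)$. Constants $C$ may depend on $\Omega$, on $R$, and on the number of points under consideration, but not on $n$ or on the positions of the points.

The first lemma describes the correlation functions at $k$ close pairs and $p-k$ further points. For $1\le k\le p$, $x\in\Omega^p$, and $u\in\C^k$ with $|u_j|\le1$, define
\[
\tau_n(x,u)=\rho_{p+k}\big(\sqrt n\,x_1,\dots,\sqrt n\,x_p,\ \sqrt n\,x_1+u_1,\dots,\sqrt n\,x_k+u_k\big)
\]
whenever all the arguments lie in $\HH$.

\begin{lemma}\label{l:pairs}
\leavevmode
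\begin{enumerate}
\item We have $\tau_n(x,u)\le C\prod_{j=1}^k|u_j|^2$.
\item If $p=k$, the points $x_1,\dots,x_k\in\Omega$ are distinct, and $\xi\in\C^k$, then
\[
\lim_{n\to\infty}n^{k/2}\,\tau_n(x,n^{-1/4}\xi)=\prod_{j=1}^k\frac{|\xi_j|^2}{\pi^2}.
\]
\end{enumerate}
\end{lemma}

The second lemma shows that close pairs rarely overlap. Call two eigenvalues of $G_n$ \emph{close} if both lie in $\sqrt n\,\Omega$ and their distance is at most $Rn^{-1/4}$. For a graph $H$ on $\{1,\dots,m\}$ with no isolated vertices, let $X_H$ count the $m$-tuples $(\sigma_{i_1},\dots,\sigma_{i_m})$ of distinct eigenvalues such that $\sigma_{i_a}$ and $\sigma_{i_b}$ are close for every edge $\{a,b\}$.

\begin{lemma}\label{l:graph}
If $H$ has $c$ connected components, then $\E[X_H]\le Cn^{c-m/2}$. In particular, $\E[X_H]\le Cn^{-1/2}$ if two edges of $H$ share a vertex, since then $m\ge2c+1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
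Let $A$ be a bounded Borel subset of $\R^+$, and choose $R$ so that $A\subset[0,R]$. Put $N=\Pi^{(n)}_\Omega(A)$ and $B=\{\xi\in\C:|\xi|\in A\}$. Then $N$ counts the unordered pairs of eigenvalues of $G_n$ in $\sqrt n\,\Omega$ whose difference lies in $n^{-1/4}B$, and $(N)_k$ counts the sequences of $k$ different such pairs.

The pairs in a sequence are the edges of a graph on at most $2k$ vertices. There are finitely many possible graphs $H$ up to isomorphism, and each arises from at most $k!\,X_H$ sequences. By Lemma~\ref{l:graph}, the sequences in which two pairs overlap contribute $O(n^{-1/2})$ to $\E[(N)_k]$.

A sequence of disjoint pairs corresponds to $2^k$ ordered $2k$-tuples of distinct eigenvalues. Write the $j$-th pair as $(\sqrt n\,x_j,\ \sqrt n\,x_j+n^{-1/4}\xi_j)$, a change of variables with Jacobian $n\cdot n^{-1/2}$. This gives
\[
\E[(N)_k]=\frac1{2^k}\int_{\Omega^k}\int_{B^k}n^{k/2}\,\tau_n(x,n^{-1/4}\xi)\prod_{j=1}^k\one_\Omega(x_j+n^{-3/4}\xi_j)\,d\xi\,dx+O(n^{-1/2}).
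\]
The integrand is bounded by Lemma~\ref{l:pairs}(1), and the indicators tend to $1$ because $\Omega$ is open. By Lemma~\ref{l:pairs}(2) and dominated convergence,
\[
\lim_{n\to\infty}\E[(N)_k]=\left(\frac{|\Omega|}{2\pi^2}\int_B|\xi|^2\,d\xi\right)^k=\mu(A)^k .
\]
Hence $N$ converges in law to a Poisson variable with mean $\mu(A)$, by Proposition~\ref{p:poisson}(1).

Now apply Lemma~\ref{l:graph} to the path on three vertices. With probability $1-O(n^{-1/2})$, no eigenvalue is close to two others. On this event, every close pair $\sigma_i\prec\sigma_j$ has $i^*=j$, and every atom of $\chi^{(n)}_\Omega$ in $[0,R]$ comes from a close pair. Thus $\chi^{(n)}_\Omega(A)=N$ with probability tending to $1$. Proposition~\ref{p:poisson}(2) now applies to both processes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The numbers $(\omega^{(n)}_\ell)^4$ are the ordered atoms of the image of $\Pi^{(n)}_\Omega$ under $r\mapsto|\Omega|r^4/(4\pi)$. By Theorem~\ref{t:main}, this image converges to a Poisson process of unit rate on $\R^+$, so its first $k$ atoms converge jointly in law. Their limit has density $e^{-s_k}$ on $\{0<s_1<\dots<s_k\}$. Integrating over $\prod_\ell(a_\ell^4,b_\ell^4)$ gives the formula.
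\end{proof}

\section{Proofs of Main Lemmas}\label{s:lemmas}

\subsection{Proof of Lemma~\ref{l:pairs}}
Near a point $z$, we replace the weight in \eqref{e:pf} by one that is holomorphic in the displacement $u$. Define
\[
g(z,u)=\sqrt{h(z)}\,e^{-|z|^2/2-\bar zu},\qquad
L_n(z,u;w,v)=g(z,u)\,g(w,v)\,\kappa_n(z+u,w+v).
\]
The kernel $L_n$ is entire in $(u,v)$, and it changes sign when $(z,u)$ and $(w,v)$ are exchanged. Also,
\begin{equation}\label{e:g}
g(z,u)\,g(\bar z,\bar u)=|g(z,u)|^2=h(z)\,e^{|u|^2-|z+u|^2}.
\end{equation}

\begin{lemma}\label{l:kernel}
Let $x$ and $y$ each lie in $\Omega$ or in its complex conjugate, and let $|u|,|v|\le1$. Then $|L_n(\sqrt n\,x,u;\sqrt n\,y,v)|\le C$. For fixed $x$ and $y$, uniformly in $u$ and $v$,
\[
\lim_{n\to\infty}L_n(\sqrt n\,x,u;\sqrt n\,y,v)=
\begin{cases}
\pi^{-1}\sgn(\Im x)\,e^{uv}&\text{if }y=\bar x,\\
0&\text{otherwise.}
\end{cases}
\]
\end{lemma}

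\begin{proof}
Put $z=\sqrt n\,x$, $w=\sqrt n\,y$, $\zeta=z+u$, and $\eta=w+v$. Then $L_n=\alpha\beta E_n(\zeta\eta)$, where
\[
\alpha=\iu(\eta-\zeta)\sqrt{h(z)h(w)},\qquad \beta=e^{-|z|^2/2-|w|^2/2-\bar zu-\bar wv}.
\]
Since $\Omega$ is bounded and at positive distance from $\R$, \eqref{e:h} gives $|\alpha|\le C$. By \eqref{e:g},
\begin{equation}\label{e:beta}
|\beta|\le e^{1-(|\zeta|^2+|\eta|^2)/2}\le e^{1-|\zeta\eta|}.
\end{equation}
As $|E_n(s)|\le e^{|s|}$, we conclude that $|L_n|\le C$.

Now fix $x$ and $y$, and let $Y$ be a Poisson variable with mean $|\zeta\eta|$. Since $|\zeta\eta|/n\to|xy|<1$ uniformly in $u$ and $v$, Chebyshev's inequality gives
\[
e^{-|\zeta\eta|}\,\big|e^{\zeta\eta}-E_n(\zeta\eta)\big|\le\P(Y\ge n-1)\to0 .
\]
By \eqref{e:beta}, it follows that $L_n=\alpha\beta e^{\zeta\eta}+o(1)$. If $y\ne\bar x$, then $|\beta e^{\zeta\eta}|\le e^{1-|\zeta-\bar\eta|^2/2}\to0$. If $y=\bar x$, then $\beta e^{\zeta\eta}=e^{uv}$, and $\alpha=(2\Im z+O(1))\,h(z)\to\pi^{-1}\sgn(\Im x)$ by \eqref{e:h}.
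\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pairs}]
Put $z_j=\sqrt n\,x_j$. For $u,v\in\C^k$, form a list $\ell_1,\dots,\ell_{2(p+k)}$ of elements of $\C^2$ by writing down, for $j=1,\dots,p$ in turn,
\[
(z_j,0),\ (\bar z_j,0),\ (z_j,u_j),\ (\bar z_j,v_j),
\]
and leaving out the last two when $j>k$. Define
\[
F_n(u,v)=\pf\big(L_n(\ell_a;\ell_b)\big)_{a,b=1}^{2(p+k)}.
\]
By \eqref{e:pf}, \eqref{e:scale}, and \eqref{e:g},
\begin{equation}\label{e:tauF}
\tau_n(x,u)=F_n(u,\bar u)\prod_{j=1}^k e^{-|u_j|^2}\,\frac{h(z_j+u_j)}{h(z_j)} .
\end{equation}
By \eqref{e:h}, the last product is bounded, and it tends to $1$ if $x$ is fixed, $n\to\infty$, and $u\to0$.

The function $F_n$ is entire on $\C^{2k}$. It vanishes whenever some $u_j$ or $v_j$ is zero, since the list then has a repeated element and the matrix has two equal rows. Any entire function $f$ that vanishes on these coordinate hyperplanes satisfies the Schwarz inequality
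\begin{equation}\label{e:schwarz}
|f(u,v)|\le\|f\|\prod_{j=1}^k|u_jv_j|
\end{equation}
on the closed unit polydisk, where $\|f\|$ is the supremum of $|f|$ there. Indeed, the power series of $f$ shows that $f/\prod_ju_jv_j$ is entire, and by the maximum principle its modulus on the polydisk is largest at a point with all $|u_j|=|v_j|=1$.

Lemma~\ref{l:kernel} gives $\|F_n\|\le C$. Part (1) now follows from \eqref{e:tauF} and \eqref{e:schwarz}.

In the setting of part (2), Lemma~\ref{l:kernel} shows that the matrix defining $F_n$ converges, uniformly on the polydisk, to the block diagonal matrix with $j$-th block
\[
\frac1\pi\begin{pmatrix}
0&1&0&1\\
-1&0&-1&0\\
0&1&0&e^{u_jv_j}\\
-1&0&-e^{u_jv_j}&0
\end{pmatrix}.
\]
Hence $\|F_n-F\|\to0$, where $F(u,v)=\prod_{j=1}^k\pi^{-2}(e^{u_jv_j}-1)$. The function $F$ also vanishes on the coordinate hyperplanes, so \eqref{e:schwarz} applies to $F_n-F$ and gives
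\[
F_n(u,\bar u)=\prod_{j=1}^k\frac{e^{|u_j|^2}-1}{\pi^2}+o(1)\prod_{j=1}^k|u_j|^2,
\]
uniformly for $|u_j|\le1$. Taking $u=n^{-1/4}\xi$ and using \eqref{e:tauF} proves part (2).
\end{proof}

\subsection{Proof of Lemma~\ref{l:graph}}
\begin{proof}
The expectation $\E[X_H]$ is the integral of $\rho_m$ over the set of $z\in(\sqrt n\,\Omega)^m$ such that $|z_a-z_b|\le Rn^{-1/4}$ for every edge $\{a,b\}$. Choose one edge in each component of $H$. These $c$ edges are disjoint, so Lemma~\ref{l:pairs}(1), with $k=c$ and $p=m-c$, gives $\rho_m\le Cn^{-c/2}$ on this set.

To bound the volume of the set, choose a root in each component. Each root ranges over a region of area $O(n)$. Each of the other $m-c$ points lies within $mRn^{-1/4}$ of its root, and so ranges over a region of area $O(n^{-1/2})$. Therefore
\[
\E[X_H]\le Cn^{-c/2}\cdot n^c\cdot n^{-(m-c)/2}=Cn^{c-m/2}.\qedhere
\]
\end{proof}

\section{Extension to the Upper Half-Plane}\label{s:ext}

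\begin{proof}[Proof of Theorem~\ref{t:ext}]
The operator norm of $W_n$ is at most $3$ with probability tending to $1$ \cite[Theorem II.13]{ds}. We may therefore replace $\Omega$ by $\Omega\cap\{|z|<4\}$ and assume that it is bounded.

Outside Lemma~\ref{l:kernel}, we used only that $\Omega$ is a bounded open subset of $\HH$. We claim that for such a set the bound in Lemma~\ref{l:kernel} still holds, and that for $|x|\ne1$ the limit holds with an extra factor $\one_\D(x)$. Given the claim, Lemmas~\ref{l:pairs}(1) and~\ref{l:graph} are unchanged, and the limit in Lemma~\ref{l:pairs}(2) acquires the factor $\prod_j\one_\D(x_j)$ when no $x_j$ lies on the unit circle. The circle has zero area, so the proof of Theorem~\ref{t:main} gives the result.

To prove the claim, keep the notation of the proof of Lemma~\ref{l:kernel} and set
\[
\Gamma=e^{-(|\zeta|^2+|\eta|^2)/2}\,|E_n(\zeta\eta)|\le1,
\]
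so that $|L_n|\le e|\alpha|\Gamma$ by \eqref{e:beta}. Write $\zeta\eta=re^{\iu\theta}$ with $r\ge0$, and let $d=\big||\zeta|-|\eta|\big|$. Put $q_j=e^{-r}r^j/j!$ for $0\le j\le n-2$, and $q_j=0$ for all other integers $j$. Then
\[
\Gamma=e^{-d^2/2}\Big|\sum_jq_je^{\iu j\theta}\Big|,\qquad |\zeta-\bar\eta|^2=d^2+r\,|1-e^{\iu\theta}|^2 .
\]
The sequence $q_j$ is unimodal, so
\[
\Big|(1-e^{\iu\theta})\sum_jq_je^{\iu j\theta}\Big|\le\sum_j|q_j-q_{j-1}|=2\max_jq_j .
\]
Stirling's formula gives $\sqrt r\,\max_jq_j\le C$, and hence
\begin{equation}\label{e:decay}
|\zeta-\bar\eta|\,\Gamma\le de^{-d^2/2}+2\sqrt r\,\max_jq_j\le C .
\end{equation}
By the triangle inequality and \eqref{e:h},
\[
|\zeta-\eta|\le|\zeta-\bar\eta|+2\min\big(|\Im\zeta|,|\Im\eta|\big)\le|\zeta-\bar\eta|+\frac{C}{\sqrt{h(z)h(w)}} .
\]
Combining the last two estimates yields
\[
|L_n|\le C\sqrt{h(z)h(w)}+C\,\Gamma,
\]
which proves the bound.

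For fixed $x$ and $y$, the first term on the right tends to $0$. If $y\ne\bar x$, then $\Gamma\to0$ by \eqref{e:decay}. If $y=\bar x$ and $|x|>1$, then $\Gamma\le\P(Y\le n-2)\to0$ by Chebyshev's inequality. Both limits are uniform in $u$ and $v$. In the remaining case, $y=\bar x$ and $|x|<1$, the computation of the limit in Lemma~\ref{l:kernel} applies without change.
\end{proof}

\end{document}
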